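# Exact reconstruction of images with smooth edges from finitely many X-ray projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that total variation minimization reconstructs every piecewise constant image with smooth disjoint edges exactly from finitely many X-ray projections. The result is in the continuum, and the edges are not assumed convex or algebraic. For images with feature size $\tau$, one fixed set of $\tau^{-1-o(1)}$ fan-beam views suffices, and the exponent is optimal. We also treat parallel beams, including limited angles, and show that exact recovery generically fails at corners.

## 1. Introduction

Xu [X] identifies the essential problem of computed tomography as reconstruction from finitely many Radon projections. He gives a linear algorithm that converges uniformly for $C^2$ images. No method is exact for all images, since finitely many projections have an infinite-dimensional null space [SSW].

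Nevertheless, Candès, Romberg and Tao [CRT] observed that minimizing the total variation (TV) reproduces a piecewise constant pixel phantom exactly from Fourier data on 22 radial lines. This experiment launched compressed sensing, and TV minimization became a standard method in few-view tomography [SKP]. The usual compressed sensing theory does not cover these measurements [JSHP]. The strongest related results I know are the following.

* Alberti, Felisi, Santacesaria and Trapasso [AFST] recover $s$-sparse wavelet expansions from about $s$ random projections, up to logarithms. For images with curved edges they obtain algebraic error rates.
* Exact recovery is known for finitely parametrized models. These include point masses from radial Fourier data [DDP], axis-parallel edges by anisotropic TV from low frequencies [HW], and edges given by trigonometric polynomials from random Fourier samples [OBJ].
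* De Castro, Duval and Petit [DCDP] prove stability of smooth edges under isotropic TV *assuming* a nondegenerate dual certificate. They describe identifiability as mostly open.
* Four suitable projections determine a convex body among convex bodies [GM]. Superlevel sets of sums of ridge functions are determined among measurable sets [FLRS].

To my knowledge, the theorems below are the first exact recovery guarantees for TV minimization from finitely many projections that allow general smooth edges.

### Setting

Let $\mathbb D$ be the unit disc and fix $R>1$. A *view* $v$ is either a direction $\theta$ (parallel beam) or a source $a$ with $|a|=R$ (fan beam). Put
$$t_v(x)=x_1\cos\theta+x_2\sin\theta\quad\text{or}\quad t_v(x)=\arg(x-a),\qquad \omega_v=|\nabla t_v| .$$
The *lines of $v$* are the lines containing the level sets of $t_v$. The projection $\mathcal R_vu(t)$ is the integral of $u$ over $\{t_v=t\}$. For a finite set $V$ of views of one type, the space of backprojections on $\overline{\mathbb D}$ is
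$$\mathcal W(V)=\Big\{\sum_{v\in V}\omega_v\,g_v(t_v):\ g_v\in C^1(\mathbb R)\Big\}.$$
By the coarea formula, $\int u\,\omega_v g(t_v)\,dx=\int g\,\mathcal R_vu\,dt$.

An *edge set* $\Gamma$ is a nonempty finite union of disjoint $C^\infty$ simple closed curves in $\mathbb D$. An *image* $f$ vanishes outside $\mathbb D$, is locally constant off an edge set, and jumps across each of its curves.

Fix constants $A_0,A_1,\dots$. For $0<\tau\le\frac12$, let $\mathcal C(\tau)$ consist of the edge sets with reach at least $\tau$, distance at least $\tau$ from $\partial\mathbb D$, and curvature satisfying $|\partial_s^j\kappa|\le A_j\tau^{-j-1}$. Let $\mathcal F(\tau)$ be the corresponding class of images. Every image belongs to some such class.

Write $TV(u)=|\nabla u|(\mathbb R^2)$. We say that $V$ **recovers** $f$ if there is $C$ such that, for all $0\le\eta\le1$ and all $u\in BV(\mathbb R^2)$ vanishing outside $\mathbb D$,
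$$TV(u)\le TV(f)+\eta,\quad \sum_{v\in V}\|\mathcal R_v(u-f)\|_1\le\eta\quad\Longrightarrow\quad\|u-f\|_1\le C\sqrt\eta. \tag{1}$$
In particular, $f$ is then the *unique* minimizer of $TV$ among functions with its projections.

### Results

**Theorem 1 (exact recovery).**

(a) For every $\tau$ there is $\delta>0$ such that every finite $\delta$-dense set of sources recovers every $f\in\mathcal F(\tau)$.

(b) Let $I$ be any open interval of directions. If the edge set of $f$ contains no arc of a nondegenerate conic, there is $\delta>0$ such that every finite $\delta$-dense subset of $I$ recovers $f$.

(c) Let $\theta_1,\theta_2,\dots$ be independent and uniform in $I$. Almost surely, every image $f$ is recovered by $\{\theta_1,\dots,\theta_m\}$ for some $m=m(f)$.

Parts (a) and (b) include equally spaced views.

**Theorem 2 (number of views).** For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for each $\tau$, some set of at most $C_\varepsilon\tau^{-1-\varepsilon}$ sources recovers every $f\in\mathcal F(\tau)$. Conversely, suppose that the $A_j$ exceed certain absolute constants and $\tau$ is small. Then every such set has at least $c\,\tau^{-1}\log^{-2}(1/\tau)$ elements.

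**Theorem 3 (obstructions).**

(a) Let $V$ be a finite set of directions, and let $f\in BV$ vanish outside $\mathbb D$. Assume:

* Near some $p\in\mathbb D$, $f$ is piecewise constant and jumps across at least two, and finitely many, smooth arcs issuing from $p$. Their tangent rays are distinct and are not just two opposite rays.
* For each $v\in V$, the line of $v$ through $p$ contains a point $q_v\in\mathbb D\setminus\{p\}$ near which $f$ takes two values separated by a smooth arc through $q_v$.
* None of these arcs is tangent to a line of $V$ at $p$ or at any $q_v$.

Then some $u$ vanishing outside $\mathbb D$ has the same projections as $f$ and $TV(u)<TV(f)$.

(b) The same conclusion holds for the indicator of a noncircular ellipse and suitable arbitrarily dense sets of directions.

The continuum Shepp–Logan phantom has crossing ellipses inside a smooth outer ellipse. By (a), it is not a TV minimizer for almost every finite set of directions, although its pixel version is recovered in experiments. Part (b) shows that conics must be excluded in Theorem 1(b).

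**Corollary.** For a fixed image $f=1_E$, Theorem 1 remains true with "recovers $f$" replaced by "determines $f$ among all measurable $u:\mathbb D\to[0,1]$". Thus every smooth domain is determined among measurable subsets of $\mathbb D$ by finitely many projections.

These results have three limitations. Each view is a full projection. The number $\delta$ comes from compactness and is not effective. The sources in Theorem 2 include tight clusters, and I give no bound on the constant in (1).

The main task is to find a backprojection with exactly prescribed values on $\Gamma$. This is a functional equation for the maps that exchange the endpoints of chords. Such maps go back to John [J] and are used for uniqueness questions in [GM, JK]. We solve the equation by peeling $\Gamma$ from the outside. At tangencies we use a contraction argument of Lasota–Yorke type [LY], driven by a weighted form of Blaschke's web curvature.

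## 2. A criterion for recovery

Let $f\in\mathcal F(\tau)$ have edge set $\Gamma$, and let $d=\operatorname{dist}(\cdot,\Gamma)$. Let $\Omega_1,\dots,\Omega_N$ be the bounded components of $\mathbb R^2\setminus\Gamma$, and put
$$\Lambda w=\Big(w|_\Gamma,\ \int_{\Omega_1}w,\ \dots,\ \int_{\Omega_N}w\Big).$$
Near $\Gamma$ let $\varrho$ be the signed distance, increasing in the direction in which $f$ jumps up. Fix $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\psi(0)=1$ and $0\le\psi(t)\le1-t^2$ on this interval. Set
$$z_0=\psi(\varrho/\tau)\nabla\varrho,\qquad h_f=\operatorname{div}z_0 .$$
Then $|z_0|\le1-d^2/4$ on $\overline{\mathbb D}$, $h_f\in C_c^\infty(\mathbb D)$, and $|\partial^\alpha h_f|\le C_\alpha\tau^{-1-|\alpha|}$.

**Lemma 1.** If $e\in C^1(\overline{\mathbb D})$ and $\Lambda e=0$, then $e=\operatorname{div}\zeta$ with $\zeta\in C^1$ and $|\zeta|\le C\tau^{-3}\|e\|_{C^1}d^2$.

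*Proof.* Normalize $\|e\|_{C^1}=1$. Extend $e$ to a $C^1$ function of bounded norm and total integral zero, supported in $|x|<2$. In the coordinates $x=\gamma(s)+t\nu(s)$, with Jacobian $J$, put
$$\zeta_1=\chi(t/\tau)\,\frac{\nu}{J}\int_0^teJ\,dt' ,$$
where $\chi\in C_c^\infty(-\frac12,\frac12)$ equals 1 on $[-\frac14,\frac14]$. Since $|e|\le d$ near $\Gamma$, we have $|\zeta_1|\le Cd^2$. The function $e_1=e-\operatorname{div}\zeta_1$ is $C^1$, is $O(1)$, and vanishes where $d<\tau/4$. It has integral zero on each component $\Omega$ of $\mathbb R^2\setminus\Gamma$.

The set $\{x\in\Omega:|x|\le2,\ d\ge\tau/4\}$ is connected, being a retract of $\Omega\cap\{|x|\le2\}$. Cover it, with bounded overlap, by squares of side $\tau/20$. Split $e_1$ by a partition of unity, and move mass between overlapping squares along a spanning tree. This writes $e_1$ as a sum of mean-zero $C^1$ functions of size $O(\tau^{-2})$, one in each square.

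Integrating successively in the two variables shows that each of these is the divergence of a $C^1$ field of size $O(\tau^{-1})$ supported in its square. The squares lie in $\{d\ge\tau/8\}$, which gives the bound. ∎

**Lemma 2.** There is an absolute $c_0>0$ with the following property. Suppose that $w\mapsto(\int_{\Omega_i}w)_i$ maps $\mathcal W(V)$ onto $\mathbb R^N$, and that some $w\in\mathcal W(V)$ satisfies
$$\Lambda w=\Lambda h_f,\qquad\|w-h_f\|_{C^1}\le c_0\tau^3 .$$
Then $V$ recovers $f$.

*Proof.* This is the usual certificate argument; compare [HW]. By Lemma 1, $w=\operatorname{div}z$ with $z=z_0$ on $\Gamma$ and $|z|\le1-d^2/8$. Hence $\int fw=-TV(f)$. For $u$ as in (1),
$$\tfrac18\int d^2|\nabla u|\le TV(u)-\int z\cdot\nabla u=TV(u)-TV(f)+\int(u-f)w\le C\eta .$$
By Cauchy–Schwarz, $\int d\,|\nabla u|\le C\sqrt\eta$.

On a smooth bounded connected domain,
$$\inf_c\|u-c\|_{L^1(\Omega)}\le C\int_\Omega\operatorname{dist}(\cdot,\partial\Omega)\,|\nabla u| .$$
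This follows from the interior Poincaré inequality and integration along normals. Apply it to each $\Omega_i$ and to the part of the unbounded component in $|x|<2$. Since $u=0$ outside $\mathbb D$, we get $\|u-f-\sum c_i1_{\Omega_i}\|_1\le C\sqrt\eta$ for some constants $c_i$. Testing against backprojections $w_j$ with $\int_{\Omega_i}w_j=\delta_{ij}$ gives $|c_j|\le C\sqrt\eta$. ∎

## 3. Backprojections on the edge set

Let $X^k=W^{k,1}(\Gamma)$, where $k\ge2$. Then
$$\|u(t_v)\|_{X^k}\le C\|u\|_{W^{k,1}(\mathbb R)}. \tag{2}$$
Indeed, with $t=t_v|_\Gamma$, the only term that need not be bounded is $u^{(k)}(t)\,t'^k$. Rolle's theorem gives $\sum_{t(s)=c}|t'(s)|\le\int_\Gamma|t''|$ for regular values $c$, so a change of variables bounds its integral. For $k=2$ and $\Gamma\in\mathcal C(\tau)$, the constant in (2) is $O(\tau^{-2})$.

We write $\Gamma_n\to\Gamma$ if parametrizations converge in $C^\infty$, and use them to identify $\Gamma_n$ with $\Gamma$. Members of $\mathcal C(\tau)$ have length $O(1/\tau)$, so $\mathcal C(\tau)$ is sequentially compact by Arzelà–Ascoli.

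**Definition.** A point of $\Gamma$ is *$k$-good* for $V$ if it has a neighbourhood $U$ such that every $g\in X^k$ supported in $U$ has a decomposition, linear in $g$,
$$g=(Pg)|_\Gamma+Qg,\qquad Pg\in\mathcal W(V),\qquad\|Pg\|_{C^1}+\|Qg\|_{X^l}\le C_l\|g\|_{X^k}\ \text{ for all }l. \tag{3}$$
It is *good* if it is $k$-good for some $k$. It is *stably good* if there is $U$ with the following property. Whenever $\Gamma_n\to\Gamma$ and $V_n\to V$ elementwise, (3) holds for $(\Gamma_n,V_n)$ and large $n$, with $k=2$ and constants independent of $n$.

These properties define open subsets of $\Gamma$. By a partition of unity, (3) holds for functions supported in any compact set of good points.

**Lemma 3.** Suppose a line of $v\in V$ is transversal to $\Gamma$ at $p$, and all its other points on $\Gamma$ are good. Then $p$ is good. The same holds for stably good points.

*Proof.* The function $t_v$ is a coordinate on an arc around $p$. For $g$ supported close to $p$, choose $u$ supported close to $t_v(p)$ with $\omega_vu(t_v)=g$ on that arc. On the rest of $\Gamma$, this backprojection is supported in a fixed compact set of good points and is controlled by (2). Decompose that part by (3) and subtract. The construction is uniform under small perturbations. ∎

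### Chords

Let a line of $v$ cross $\Gamma$ transversally at two points. Sliding along the lines of $v$ defines a diffeomorphism $T_v$ from an arc around the first point to an arc around the second. Any nearby pair $(x,y)$ lies on a line of exactly one nearby view $v'$. Define
$$H(x,y)=\log\Big(\frac{\omega_{v'}(y)}{\omega_{v'}(x)}\,|T_{v'}'(x)|^{1-k}\Big).$$
For fan beams we always take $k=2$. Whether $H_{xy}$ vanishes does not depend on the parametrization of $\Gamma$.

Suppose now that a line of $v$ is tangent to $\Gamma$ at $p$, with $\kappa(p)\ne0$. In orthonormal coordinates centred at $0$, write $\Gamma$ near $p$ as the graph of $\phi(x)$. Put $\phi_j=\phi^{(j)}$ and
$$\mathcal M=9\phi_2^2\phi_5-45\phi_2\phi_3\phi_4+40\phi_3^3,\qquad F_\pm=\mathcal M\mp135\,q\,\phi_2^5,$$
$$q=R^2\big[(1+\phi_1^2)R^2-(\phi-x\phi_1)^2\big]^{-3/2}.$$
Here $\mathcal M=0$ is Monge's classical equation: its solutions with $\phi_2\ne0$ are exactly the nondegenerate conics. Let $F=\mathcal M$ for a parallel view. For a fan view let $F=F_+$ or $F_-$, according as the source is to the left or right of $p$.

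**Lemma 4.** If $F(p)\ne0$, then $H_{xy}(x,y)\ne0$ for all $x\ne y$ near $p$.

*Proof.* Use the abscissas $x=c-r$ and $y=c+r$, so that $\partial_x\partial_y=\frac14(\partial_c^2-\partial_r^2)$. Let $\sigma$ be the slope of the chord. Direct differentiation gives
$$H=-(k-1)H_0-kH_1,\qquad H_0=\log\frac{\sigma_x}{\sigma_y},\qquad H_1=\log\frac{y-\alpha}{x-\alpha},$$
where $\alpha(x,y)$ is the abscissa of the source on the chord. For parallel beams $H_1=0$.

With derivatives taken at $c$, we have $\sigma=\phi_1+\phi_3r^2/6+\phi_5r^4/120+\cdots$. Hence $H_0=-2\operatorname{artanh}(\sigma_r/\sigma_c)=h_1r+h_3r^3+\cdots$, where
$$h_1=-\frac{2\phi_3}{3\phi_2},\qquad h_3=-\frac{\phi_5}{15\phi_2}+\frac{\phi_3\phi_4}{9\phi_2^2}-\frac{2\phi_3^3}{81\phi_2^3}.$$
Therefore
$$(H_0)_{xy}=\tfrac14(h_1''-6h_3)\,r+O(r^2)=-\frac{\mathcal M}{135\phi_2^3}\,r+O(r^2).$$

To compute $(H_1)_{xy}$ at a given $c$, translate and shear so that there $c=\phi=\phi_1=0$. Near the source, the circle becomes $X=\xi_0+\xi_1Y+\frac12\xi_2Y^2+\cdots$, with $\xi_2=q$ on the left and $\xi_2=-q$ on the right. Let $L_x,L_y,L_a$ be the values of the affine function $X-\xi_0-\xi_1Y$ at the two endpoints and at the source. Write $O_j=O((|c|+|r|)^j)$. The source has ordinate $\phi_2\xi_0c+O_2$, so
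$$L_a=\tfrac12\xi_2\phi_2^2\xi_0^2c^2+O_3,\qquad L_x^{-1}-L_y^{-1}=2r/\xi_0^2+O_2 .$$
It follows that
$$H_1=\log\frac{L_y-L_a}{L_x-L_a}=\log|L_y|-\log|L_x|+\xi_2\phi_2^2c^2r+O_4 .$$
Thus $(H_1)_{xy}=\frac12\xi_2\phi_2^2r+O(r^2)$. In both geometries,
$$H_{xy}=\frac{(k-1)F}{135\phi_2^3}\,r+O(r^2).\qquad∎$$

### Diophantine directions

Conics produce small divisors. Call ten distinct directions $\theta_0,\dots,\theta_9$ in a closed interval $I'$ *Diophantine* if the following holds. For every quadratic form $Z(\theta)$ in $(\cos\theta,\sin\theta)$ without zeros on $I'$, the numbers $\alpha_j=\int_{\theta_0}^{\theta_j}d\theta/Z$ satisfy
$$\max_{2\le j\le9}\operatorname{dist}(l\alpha_j/\alpha_1,\mathbb Z)\ge1/l\quad\text{for all large integers }l. \tag{4}$$

Almost every tuple is Diophantine. To see this, fix $\theta_0\neq\theta_1$ and a compact set of admissible forms, and take an $l^{-2}$-net of that set with $O(l^6)$ elements. If (4) fails at $l$ for some form, then all eight distances are $O(1/l)$ for a net element. This event has probability $O(l^6l^{-8})$. Apply Borel–Cantelli and exhaust the admissible forms by compact sets.

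## 4. Peeling the edge set

Let $S\subset\Gamma$ be compact and nonempty. A line $\ell$ of a view is *removable* for $S$ if it is a supporting line of $\operatorname{conv}S$ and one of the following holds.

* **(R1)** $\ell\cap S$ consists of one or two points, at which $\ell$ is transversal to $\Gamma$.
* **(R2)** $\ell\cap S=\{p\}$, $\ell$ is tangent at $p$, $\kappa(p)\ne0$, and $F(p)\ne0$.
* **(R3)** The view is parallel, $\ell\cap S=\{p\}$, $\ell$ is tangent at $p$, and $\Gamma$ is a nondegenerate conic near $p$.

**Proposition 5.** Let $V_0$ be a finite set of views. Let the finite sets $V_n\supset V_0$ contain, for each $v\in V_0$, views $v_n^-<v<v_n^+$ converging to $v$.

(A) Suppose $\Gamma_n\to\Gamma$, and every nonempty compact $S\subset\Gamma$ has a line of $V_0$ of type (R1) or (R2). Then for large $n$ every point of $\Gamma_n$ is stably good for $V_n$.

(B) Suppose the views are parallel, $\Gamma_n=\Gamma$, and type (R3) is also allowed. Suppose $V_n$ also contains Diophantine tuples in intervals shrinking to each $v\in V_0$. Then for large $n$ every point of $\Gamma$ is good for $V_n$.

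*Proof.* Let $S_n$ be the compact set of *bad* points, those where the conclusion fails. If the proposition is false, a subsequence of nonempty $S_n$ converges in the Hausdorff metric to a nonempty compact $S\subset\Gamma$. Below, $n$ is large. Constants may depend on $n$, but the arcs do not.

**Claim.** *Let a line $\ell$ of $v\in V_0$ cross $\Gamma$ transversally at $x_0\ne y_0$, with $\ell\cap S\subset\{x_0,y_0\}$. Then $\ell\cap S=\emptyset$ in each of these cases:*

1. *$x_0$ is a limit of points of $\Gamma\setminus S$;*
2. *$H_{xy}(x_0,y_0)\neq0$;*
3. *we are in (B), and $x_0,y_0$ lie on one conic arc of $\Gamma$.*

Choose small disjoint arcs $J,J'$ around $x_0,y_0$, and a much smaller closed arc $U$ around $x_0$. Lines of views $v'$ close to $v$ that pass near $U$ cross $J$ and $J'$ once each, transversally, and meet $S_n$ nowhere else. For such $v'\in V_n$, Lemma 3 shows that a point $x$ near $U$ is bad exactly when $T_{v'}x$ is bad. It is therefore enough to show $x_0\notin S$.

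Put $G_\pm=T_{v_n^\pm}^{-1}T_v$. As the view varies, its line through a point of $J'$ turns at nonzero speed. So $G_+$ and $G_-$ move all points of $U$ in opposite directions, by nonzero amounts tending to zero.

*Case 1.* The arc $U$ contains a fixed subarc disjoint from $S_n$. Iterating $G_+$ or $G_-$ carries any point of $U$ into that subarc. These maps preserve badness, so $U\cap S_n=\emptyset$.

For the other two cases we transport functions. Let $G=T_{v''}^{-1}T_{v'}$ with $v',v''\in V_n$ close to $v$. Put $y=T_{v'}x$ and
$$G_*g=(bg)\circ G^{-1},\qquad b(x)=\frac{\omega_{v'}(y)}{\omega_{v'}(x)}\cdot\frac{\omega_{v''}(Gx)}{\omega_{v''}(y)} .$$
For $g$ supported in $U$, take the backprojection of $v'$ that equals $g$ on $J$. Subtract the backprojection of $v''$ that agrees with it on $J'$. On $\Gamma_n$ the result is $g-G_*g$ plus a function supported in a fixed compact set outside $S_n$. Hence
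$$g-G_*g\ \text{ has a decomposition (3), with bounds }C_l\|g\|_{X^k}. \tag{5}$$
Here $k=2$ in (A). In (B), $k$ may depend on $n$, which does not affect the sign of $H_{xy}$.

*Case 2.* We may assume $H_{xy}\ne0$ on $J\times J'$. Define a positive weight $\rho$ by $(\log\rho)'(\xi)=H_x(\xi,T_v\xi)$. Then
$$\log\Big(b\,|G'|^{1-k}\frac{\rho(Gx)}{\rho(x)}\Big)=\int_x^{Gx}\big[H_x(\xi,T_v\xi)-H_x(\xi,y)\big]\,d\xi. \tag{6}$$
For $G=G_\pm$ we have $y=T_vx$. Then (6) has the sign of $H_{xy}T_v'$, on whichever side of $x$ the point $Gx$ lies. For $G=G_\pm^{-1}$ we have $y=T_vGx$, and the sign is opposite. So there are two maps for which (6) is negative throughout $U$: a map $G_1$ moving points right and a map $G_2$ moving them left.

Take smooth $\chi_1,\chi_2\ge0$ with sum 1, vanishing near the right and left end of $U$ respectively. Put
$$Eg=G_{1*}(\chi_1g)+G_{2*}(\chi_2g).$$
The operator $E$ maps functions supported in $U$ to functions supported in a compact subset of its interior. Moreover $(Eg)^{(k)}=E_k(g^{(k)})+E'g$, where $E':X^k\to W^{1,1}$ is bounded and
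$$E_k\varphi=\sum_i\big(b_i\chi_i(G_i')^{-k}\varphi\big)\circ G_i^{-1}.$$
By (6), $E_k$ has norm $\lambda<1$ on $L^1(U,\rho)$. Likewise $(E^jg)^{(k)}-E_k^j(g^{(k)})$ is bounded from $X^k$ to $W^{1,1}$. If $\Psi$ is mollification at width $\eta$, then
$$\|(I-\Psi)E^jg\|_{X^k}\le(C\lambda^j+C_j\eta)\|g\|_{X^k}.$$
Choose $j$, and then $\eta$, so that this factor is at most $\frac12$ and supports stay in $U$. Put $g_1=(I-(I-\Psi)E^j)^{-1}g$. Then
$$g=(g_1-E^jg_1)+\Psi E^jg_1 .$$
The first term decomposes by (5), and the second is bounded in every $X^l$. All these estimates persist under small perturbations of the curve and the views. So the interior of $U$ misses $S_n$.

*Case 3.* Parametrize the conic by $\gamma(s)$, an affine image of $(\cos s,\sin s)$, $(s,s^2)$ or $(\cosh s,\sinh s)$. The chord from $s$ to $s'$ is parallel to the tangent at $(s+s')/2$. Also $\det(\gamma',\gamma'')$ is constant, and some quadratic form equals 1 on $\gamma'$. Hence the normal angle satisfies $ds=d\theta/Z(\theta)$ for a quadratic form $Z$.

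For the Diophantine tuple near $v$, the maps $T_{\theta_j}^{-1}T_{\theta_0}$ are therefore small translations by numbers $\alpha_j$ satisfying (4), and $b=1$.

Let $g\in X^{k+3}$ be supported in the middle half of $U$, and let $\tilde g$ be its $\alpha_1$-periodization. Dividing Fourier coefficients and using (4) gives
$$\tilde g=\tilde r+\sum_{j=2}^9\big(\tilde g_j-\tilde g_j(\cdot-\alpha_j)\big).$$
Here $\tilde r$ is a trigonometric polynomial of fixed degree, and $\|\tilde g_j\|_{C^k}\le C\|g\|_{X^{k+3}}$. Take a smooth $\chi$ supported near $x_0$ whose periodization is 1, and put $g_j=\chi\tilde g_j$. The function
$$e=g-\chi\tilde r-\sum_{j\ge2}\big(g_j-g_j(\cdot-\alpha_j)\big)$$
has zero periodization. So $e=g_1-g_1(\cdot-\alpha_1)$, where $g_1=\sum_{i\ge0}e(\cdot-i\alpha_1)$ is supported in $U$. By (5), the interior of the middle half of $U$ is good. This proves the Claim.

**Conclusion.** Take a removable line for $S$. In type (R1) with one point, Lemma 3 shows that a fixed neighbourhood of that point misses $S_n$, a contradiction. With two points, $\Gamma$ crosses to the side of the line free of $S$, and Case 1 gives a contradiction.

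In types (R2) and (R3), apply Case 2 (with Lemma 4) or Case 3 to the short chords of $v$ near $p$. This shows that $p$ is isolated in $S$. Fix a small closed arc around $p$ containing no other point of $S$. Let $x_n\le y_n$ be the first and last points of $S_n$ in this arc. Both tend to $p$.

For each of the views $v$ and $v_n^+$, exchanging the endpoints of short chords is an order-reversing involution near $p$. It preserves $S_n$ by Lemma 3, so it exchanges $x_n$ and $y_n$. The line through these points, or the tangent if they coincide, then belongs to both views. This is impossible, since distinct nearby views share no line that meets $\mathbb D$. ∎

## 5. Removable lines exist

**Proposition 6.** For every integer $K\ge1$ there is a set of at most $C_K\tau^{-1-6/K}$ sources for which every point of every $\Gamma\in\mathcal C(\tau)$ is stably good.

*Proof.* Put $\alpha=c_K\tau^{1+6/K}$, with $c_K$ small. Let $V_0$ consist of $\lceil CK/\alpha\rceil$ equally spaced sources. By Proposition 5(A) and compactness of $\mathcal C(\tau)$, it suffices to find a line of type (R1) or (R2) for each nonempty compact $S\subset\Gamma\in\mathcal C(\tau)$. Suppose there is none.

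Let $h(\vartheta)$ be the support function of $S$. The supporting line with outer normal angle $\vartheta$ meets the source circle at the angles $\beta_\pm=\vartheta\pm\arccos(h/R)$. Since $h^2+h'^2\le1$ almost everywhere, $\beta_\pm'\ge1-1/R$.

The perimeter of $\operatorname{conv}S$ is at most $2\pi$. So there is a $\vartheta$-interval of length $\alpha$ whose contact points lie in a boundary arc of length at most $2\alpha$. For each sign, each third of this interval contains at least $2K$ angles with $\beta_\pm\in V_0$. Consider the corresponding lines.

Their contact points lie on one graph in $\Gamma$, over an interval $J$ of length $4\alpha$, with $|\phi_1|\le1$ and $|\phi_j|\le C_j\tau^{1-j}$. One family of sources is to the left, and the other is to the right.

No line is of type (R1), so each meets the graph with total multiplicity at least two. Its slope is therefore a value of $\phi_1$ on $J$. Thus $\phi_1$ varies by at least $\alpha/3$, and
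$$\max_J|\phi_2|\ge1/12. \tag{7}$$

Each line either has contact of total multiplicity at least three, or is tangent at a zero of its function $F_\pm$. In the first case Rolle's theorem gives a zero of $\phi_2$. This zero lies strictly between the extreme contact points, or at the contact point if there is only one. Different lines give different zeros, because they support the convex set $\operatorname{conv}S$ from the same side with different slopes.

So either $\phi_2$ has $K$ zeros in $J$, or both $F_+$ and $F_-$ do. A function $\Phi$ with $K$ zeros in $J$ is bounded there by $|J|^K\|\Phi^{(K)}\|_\infty$. The two alternatives therefore give, on $J$,
$$|\phi_2|\le C_K(\alpha/\tau)^K\tau^{-1}\qquad\text{or}\qquad270\,q|\phi_2|^5=|F_+-F_-|\le C_K(\alpha/\tau)^K\tau^{-6}.$$
Since $q\ge c$, either one contradicts (7) when $c_K$ is small. ∎

**Lemma 7.** Let $\Gamma$ be an edge set and $\Theta$ a dense subset of an interval of directions. There is a finite $V_0\subset\Theta$ that provides a removable line for every nonempty compact $S\subset\Gamma$.

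*Proof.* By Sard's theorem, there is a subinterval on which the tangency points form finitely many smooth branches with $\kappa\ne0$. Shrink it successively so that, on each branch, $\mathcal M$ vanishes either nowhere or identically. Let $I'$ be a closed interval in the interior of the result.

By compactness and Rolle's theorem, there is $l_0>0$ such that no segment shorter than $l_0$ on a line of $I'$ meets $\Gamma$ with total multiplicity three or more. Take more than $2\pi/l_0$ directions in $\Theta\cap I'$. One of the corresponding faces of $\operatorname{conv}S$ is shorter than $l_0$, and its supporting line is removable. ∎

## 6. Proof of Theorem 1

Let $\Gamma_n\to\Gamma$ in $\mathcal C(\tau)$, and let $V_n$ be finite sets of views. Assume one of the following:

* All points of $\Gamma$ are stably good for some $V$, and subsets of $V_n$ converge to $V$. In this case put $k=2$.
* $\Gamma_n=\Gamma$, and all points are $k$-good for a fixed $V\subset V_n$.

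Let $Y=X^k\times\mathbb R^N$, and let $\Lambda_n$ be the map $\Lambda$ for $\Gamma_n$. Let $\mathcal L$ be the space of $C^\infty(\overline{\mathbb D})$-limits of sequences $w_n\in\mathcal W(V_n)$. It is closed, by a diagonal argument.

**Lemma 8.** Suppose $\Lambda\mathcal L$ is dense in $Y$. Then for large $n$ the maps $\Lambda_n$ have right inverses $Y\to\mathcal W(V_n)$ that are uniformly bounded into $C^1$.

Suppose further that the images $f_n$ have edge sets $\Gamma_n$, that $h_{f_n}\to h$ smoothly, and that there are $w^j\in\mathcal L$ with
$$\|w^j-h\|_{C^1}\le\tfrac12c_0\tau^3,\qquad\Lambda w^j\to\Lambda h\ \text{ in }Y. \tag{8}$$
Then $V_n$ recovers $f_n$ for large $n$.

*Proof.* Apply (3) to the first component of $y\in Y$. This gives uniformly bounded maps $P_n:Y\to\mathcal W(V_n)$ such that $I-\Lambda_nP_n$ sends the unit ball into a fixed compact set.

Using Fejér means and density, choose a bounded finite-rank map $\Phi:Y\to\mathcal L$ with $\|\Lambda\Phi y-y\|\le\frac14$ on that set. Approximating a basis of its range gives maps $\Phi_n:Y\to\mathcal W(V_n)$. Then
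$$B_n=P_n+\Phi_n(I-\Lambda_nP_n)$$
satisfies $\|I-\Lambda_nB_n\|\le\frac12$ for large $n$. The right inverse is $B_n(\Lambda_nB_n)^{-1}$.

For the second assertion, fix a large $j$ and take $w_n\in\mathcal W(V_n)$ converging to $w^j$. Add to $w_n$ the right inverse applied to $\Lambda_n(h_{f_n}-w_n)$. For large $n$, the result satisfies the hypotheses of Lemma 2. ∎

If $\mathcal L=C^\infty(\overline{\mathbb D})$, both density and (8) are automatic.

**Lemma 9.** Suppose $V_n$ contains $M$ sources starting at $a$ with angular spacing $1/n$. Then $\mathcal L$ contains every function
$$\sum_{j=1}^Mg_j(t_a)\,\omega_a^j,\qquad g_j\in C^\infty(\mathbb R). \tag{9}$$

*Proof.* Let $\beta$ be the angle of the source. Taking difference quotients shows that $\mathcal L$ contains $\partial_\beta^j[\omega g(t)]$ for $j<M$. With $e=(\cos t,\sin t)$,
$$\partial_\beta[\omega^jg(t)]=\omega^{j+1}\big[j(a'\cdot e)g-(a'\cdot e^\perp)g'\big].$$
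Here $a'\cdot e^\perp\ne0$ on rays meeting $\overline{\mathbb D}$. So $\partial_\beta^j[\omega g(t)]$ is $\omega^{j+1}(L_jg)(t)$ plus terms of the form (9) with lower powers of $\omega$. The ordinary differential operator $L_j$ has nonvanishing leading coefficient and is therefore onto. Induction on $j$ finishes the proof. ∎

**Proof of Theorem 1(a).** Suppose $V_n$ is $1/n$-dense and fails to recover $f_n\in\mathcal F(\tau)$. Pass to a subsequence along which the edge sets converge and the jump directions are fixed. Then $h_{f_n}$ converges. Proposition 6 supplies $V$.

The closed space $\mathcal L$ contains $\omega_ag(t_a)$ for all $a$ and all smooth $g$. By the proof of Lemma 9, it contains (9) for all $M$. Since $(t_a,\omega_a)$ are coordinates near $\overline{\mathbb D}$, we get $\mathcal L=C^\infty(\overline{\mathbb D})$. Lemma 8 gives a contradiction.

**Proof of (b).** Every polynomial of degree less than $m$ is a sum of ridge polynomials in any $m$ distinct directions, by a Vandermonde argument (see [LS], and [X] for explicit formulas). So $\mathcal L=C^\infty(\overline{\mathbb D})$ whenever $|V_n|\to\infty$. Type (R3) cannot occur, so Lemma 7 and Proposition 5(A) supply $V\subset I$. Conclude as in (a).

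**Proof of (c).** Almost surely the sequence is dense in $I$, and its first ten terms in each closed subinterval with rational endpoints are Diophantine. This event does not depend on $f$. Given $f$, Lemma 7 and Proposition 5(B) supply a finite $V$ contained in the sequence. Apply Lemma 8 to $V_n=\{\theta_1,\dots,\theta_n\}$. ∎

**Proof of the Corollary.** Let $h$ be a smooth defining function for $E$, positive inside and negative outside. In each case, Lemma 8 gives backprojections $w_n\to h$ in $C^1$ that vanish on $\partial E$. For large $n$, $w_n$ has the sign of $h$. If $0\le u\le1$ has the projections of $1_E$, then $\int(1_E-u)w_n=0$ and the integrand is nonnegative. Hence $u=1_E$. ∎

## 7. Proof of Theorem 2

### The upper bound

Fix two sources whose joining line misses $\overline{\mathbb D}$. Let $V_n$ consist of the set from Proposition 6, with $6/K\le\varepsilon$, together with clusters of $M=\lceil C_\varepsilon\tau^{-1-\varepsilon}\rceil$ sources of spacing $1/n$ at these two points.

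We verify the hypotheses of Lemma 8 for every limit $\Gamma\in\mathcal C(\tau)$. The compactness argument of Theorem 1(a) then shows that one $V_n$ recovers all of $\mathcal F(\tau)$.

*Approximation.* Suppose $\varphi\in C_c^\infty(\mathbb D)$ and $|\partial^\alpha\varphi|\le C_\alpha\tau^{-2-|\alpha|}$. Regard $\varphi/\omega$ as a function of $(t,\omega)$ on a fixed rectangle, and truncate its Chebyshev expansion in $\omega$. Integration by parts in the coefficients gives a function (9) within $C_l\tau^{-4-l}M^{5-l}$ of $\varphi$ in $C^2$, for every $l>5$.

Given any $\eta=c\tau^{C}$ with $c,C$ fixed, the error is at most $\eta$ once $l$ and then $C_\varepsilon$ are large. The same applies to cutoffs at scale $\tau$ in the single variable $\omega$.

*Interpolation.* Take a partition of unity $\chi_i$ on $\Gamma$, subordinate to $O(\tau^{-2})$ arcs of length $c\tau$. For each arc, the lines of one of the two sources are uniformly transversal to it.

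Work in the coordinates $(t,\omega)$ of that source. The arc lies in the middle half of a box of side comparable to $\tau$, in which $t$ is injective on $\Gamma$ and $|\partial_st|\ge c$. Let $K_i(\omega)$ be a cutoff supported in the $\omega$-range of the box and equal to 1 on its middle half. For $g\in X^2$, define $u_i$ by $\omega u_i(t)=\chi_ig$ on the arc, and by zero elsewhere. Then
$$\sum_i\omega\,u_i(t)K_i(\omega)=g\quad\text{on }\Gamma.$$
Each $\Omega_j$ contains a disc of radius $\tau/2$. Adding multiples of bumps in these discs prescribes the integrals over the $\Omega_j$. This defines an exact right inverse of $\Lambda$.

Now replace each $K_i$ by a polynomial of degree less than $M$, and each bump by a function (9), with $C^2$ errors at most $\eta$. By Lemma 9, the resulting linear map $B$ sends smooth data into $\mathcal L$. By (2),
$$\|B\|_{Y\to C^1}\le C\tau^{-C_1},\qquad\|I-\Lambda B\|_{Y\to Y}\le C\tau^{-C_1}\eta,$$
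where $C_1$ is absolute and $C$ does not depend on $M$ or $\eta$.

Choose $\eta=c\tau^{C_1+5}$ with $c$ small. The Neumann series shows that $\Lambda\mathcal L$ is dense in $Y$. Take $w^0\in\mathcal L$ with $\|w^0-h\|_{C^2}\le\eta$, and set
$$w^j=w^0+B\sum_{i<j}(I-\Lambda B)^i\Lambda(h-w^0)\in\mathcal L .$$
Since $\|\Lambda(h-w^0)\|_Y\le C\tau^{-2}\eta$, these functions satisfy (8). ∎

### The lower bound

Let $a_1,\dots,a_m$ be sources, where we may assume $m\ge2$. Discard heights within $c/m$ of any ordinate $a_{j2}$ and average over the rest. This gives $y_0\in[-\frac18,\frac18]$ and $y_1=y_0+4\tau$ with
$$\sum_j|a_{j2}-y|^{-1}\le Cm\log m\qquad(y=y_0,y_1).$$
Let $f$ be the indicator of $[-\frac12,\frac12]\times[y_0,y_1]$, with smooth caps of a fixed shape attached at scale $\tau$. Then $f\in\mathcal F(\tau)$. Put $L=\lceil Km\log^2m\rceil$, with $K$ a large constant. We show that $f$ is not a minimizer if $L\tau$ is small, which proves the bound.

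*A kernel.* There is $\beta$ supported in $[-\frac18,\frac18]$ with $\|\beta\|_1\le C$, $\|\beta'\|_1\le CL$, and $\int P\beta=P(0)$ for all polynomials $P$ of degree at most $L$. To obtain it, reproduce $P(\cos\vartheta)\sin^4\vartheta$ at $\vartheta=\pi/2$ with a de la Vallée Poussin kernel, and rescale.

For $0\le k\le m$, let $b_k$ be the $(k+1)$-fold primitive of $\delta_0-\beta$. It is supported in $[-\frac18,\frac18]$. Duality and Jackson's theorem give $\|b_k\|_1\le(C/L)^{k+1}$.

*A cutoff.* There is a smooth probability density $\chi(x_1,x_3)$ on $[-\frac14,\frac14]\times[1,2]$ with
$$\|\partial^\alpha\chi\|_1\le(C\log m)^{|\alpha|}|\alpha|!\qquad(|\alpha|\le m+1).$$
In each variable, convolve a bump with the uniform densities on intervals of lengths $c/(j\log m)$, $j\le m+1$.

*An invisible function.* For $g$ on $\mathbb R^3$ supported in $1\le x_3\le2$, put
$$\bar g(p)=\int g(\lambda p,\lambda)\,\lambda\,d\lambda .$$
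Then $TV(\bar g)\le C\,TV(g)$, and
$$\int\bar g\,\omega_au(t_a)\,dp=\int g(x',x_3)\,\frac{u(\arg(x'-x_3a))}{|x'-x_3a|}\,dx .$$
The last factor is constant in the direction $(a,1)$. So $\mathcal R_a\bar g=0$ whenever $g$ is the derivative in that direction of a distribution compactly supported in the cone over $\mathbb D$.

For $y\in\{y_0,y_1\}$, use the coordinates $(x_1,\xi,x_3)$ with $\xi=x_2-yx_3$. Define
$$g_y=\prod_{j=1}^m\Big(\partial_\xi+\frac{a_{j1}\partial_1+\partial_3}{a_{j2}-y}\Big)\big[\chi\,b_m(\xi)\big]=\chi b_0+\sum_{k=1}^m(D_k\chi)\,b_k ,$$
where $D_k$ is the $k$-th elementary symmetric function of the operators in the fractions. The $j$-th factor is a multiple of the derivative in the direction $(a_j,1)$. Hence $\bar g_y$ has zero projections from all the sources.

Our choices give $\|D_k\chi\|_1\le(Cm\log^2m)^k$, and one more derivative costs at most a factor $C(k+1)\log m$ in this bound. The sum over $k\ge1$ therefore has total variation at most $C/K$.

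The function $b_0$ is the Heaviside function minus a primitive of $\beta$. In $g=g_{y_0}-g_{y_1}$, the two primitives contribute total variation $O(L\tau)$. Thus
$$\bar g(p)=\bar\chi(p_1)\,1_{\{y_0<p_2<y_1\}}+e,\qquad TV(e)\le C/K+CL\tau .$$
Here $\bar\chi\ge0$ is supported in $[-\frac14,\frac14]$, $\int\bar\chi=1$, and $\|\bar\chi'\|_1\le C\log m$. For small $s>0$, subtracting $s\bar g$ lowers both long jumps of $f$:
$$TV(f-s\bar g)\le TV(f)-2s+Cs\,(\tau\log m+1/K+L\tau)<TV(f).\qquad∎$$

## 8. Proof of Theorem 3

Let $m=|V|$, and let $\partial_v$ denote differentiation along the lines of $v$. Let $b$ be Lipschitz, supported in a compact interval, and orthogonal to polynomials of degree less than $m$. Let $\tilde b$ be its $(m-1)$-fold primitive. Take $\psi\in C_c^\infty(\mathbb R^2)$ with $\mathcal R_v\psi=1$ on that interval. Then
$$\Big(\prod_{v'\ne v}\frac{\partial_{v'}}{\partial_{v'}t_v}\Big)\big[\psi\,\tilde b(t_v)\big] \tag{10}$$
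is Lipschitz, has projection $b$ in the view $v$, and has zero projection in the other views.

This gives a **correction principle**. If $g$ is supported in a fixed compact subset of $\mathbb D$ and has Lipschitz projections, then some $e$ supported in $\mathbb D$ has the same projections and
$$TV(e)\le C\sum_v\operatorname{Lip}(\mathcal R_vg). \tag{11}$$
Indeed, the projections control the moments of $g$ of degree less than $m$. Match these moments with fixed smooth functions, and apply (10) to what remains in each view.

**(a)** *Cutting the corner.* Among the sectors at $p$, take one where $f$ is largest and one where it is smallest. One of the two has angle $2\alpha<\pi$. Replacing $f$ by $-f$ if necessary, assume it is the first, and call it $\Sigma$.

On its tangent cone $\Sigma_0$, let $\psi\in C_c^\infty$ be a nonzero, nonnegative, nonincreasing function of the coordinate along the bisector. Then
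$$\int_{\Sigma_0}|\nabla\psi|=\sin\alpha\int_{\partial\Sigma_0}\psi .$$
So there is $\gamma>0$ such that $c_\varepsilon=-1_\Sigma\,\psi((x-p)/\varepsilon)$ satisfies $TV(f+sc_\varepsilon)\le TV(f)-2\gamma s\varepsilon$ for small $s,\varepsilon>0$.

Cancel the moments of $c_\varepsilon$ of degree less than $m$ by adding smooth functions at scale $K\varepsilon$. They have total variation $O(\varepsilon/K)$. For a fixed large $K$, a gain of $\gamma s\varepsilon$ remains.

By transversality at $p$, the projections of $c_\varepsilon$ are uniformly Lipschitz. Apply (10) at scale $\varepsilon$ around $q_v$. We obtain $g_v$ supported within $C\varepsilon$ of $q_v$, with $|g_v|\le C$ and $|\nabla g_v|\le C/\varepsilon$, such that $c_\varepsilon-\sum_v g_v$ has zero projections.

*Hiding the $g_v$ in blurred edges.* Write the edge near each $q_v$ as a graph $x_2=\phi(x_1)$. Move it to $\phi+\xi\chi$, where $\chi$ is a fixed cutoff of small support equal to 1 near $q_v$. Let $f_\varepsilon$ be the average of the resulting functions over $|\xi|\le K'\varepsilon$.

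By transversality, the total variation and the changes in the projections depend smoothly on $\xi$. The linear terms average to zero. Hence $TV(f_\varepsilon)\le TV(f)+C\varepsilon^2$. By (11), some $e_\varepsilon$ with $TV(e_\varepsilon)\le C\varepsilon^2$ has the projections of $f_\varepsilon-f$.

Take $K'$ large. On the support of $g_v$, the quantity $|\nabla f_\varepsilon|$ is then comparable to $1/\varepsilon$, and $\nu=\nabla f_\varepsilon/|\nabla f_\varepsilon|$ is a fixed smooth field. There
$$|\nabla f_\varepsilon-s\nabla g_v|\le|\nabla f_\varepsilon|-s\,\nu\cdot\nabla g_v+Cs^2/\varepsilon,\qquad\int\nu\cdot\nabla g_v=-\int g_v\operatorname{div}\nu=O(\varepsilon^2).$$
So $u=f_\varepsilon-e_\varepsilon+s(c_\varepsilon-\sum_v g_v)$ has the projections of $f$, and
$$TV(u)\le TV(f)-\gamma s\varepsilon+Cs^2\varepsilon+C\varepsilon^2 .$$
Choose $s$ small, and then $\varepsilon$ small.

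**(b)** Write the ellipse as $E=A(\mathbb D)$ with $A$ affine. Its curvature $\kappa(\vartheta)$ at $A(e^{i\vartheta})$ is not a trigonometric polynomial. So for arbitrarily large $m$ there is $\vartheta_0$ with $\int\kappa\sin m(\vartheta-\vartheta_0)\,d\vartheta\ne0$.

This sine is odd under reflection in each of the $m$ axes at angles $\vartheta_0+j\pi/m$. Multiply it by an invariant cutoff to get a smooth $\eta$ that is also odd, vanishes near the axes, and satisfies $\int\kappa\eta\ne0$. Let the lines of $V$ be the images under $A$ of the lines perpendicular to these axes. These sets of directions become arbitrarily dense as $m$ grows.

Put $E_s=A\{r<1+s\eta(\vartheta)\}$. The boundary does not move near its tangencies with lines of $V$. The first variations at the two ends of each chord cancel. Hence the projections of $1_{E_s}-1_E$ are $O(s^2)$ in $C^1$, and (11) corrects them at cost $O(s^2)$. The perimeter changes by $s\,|\det A|\int\kappa\eta+O(s^2)$. A small $s$ of the appropriate sign therefore lowers the total variation. ∎
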